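\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\xPr}{\operatorname{\mathbb{P}}}
\newcommand{\xE}{\operatorname{\mathbb{E}}}
\newcommand{\isdef}{\triangleq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rth}{\boldsymbol{\theta}}
\newcommand{\rx}{\boldsymbol{x}}
\newcommand{\rw}{\boldsymbol{w}}
\newcommand{\rt}{\boldsymbol{t}}
\newcommand{\rD}{\boldsymbol{D}}
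\newcommand{\rT}{\boldsymbol{T}}

\title{A short proof of the relative Dobrushin--Lanford--Ruelle theorem\\
for actions of countable amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barbieri, G\'omez, Marcus and Taati proved that invariant Gibbs measures and
equilibrium measures coincide for a large class of constrained lattice systems
in a random environment, over any countable amenable group. We give a short,
self-contained proof of both directions of their theorem. To show that an
equilibrium measure is Gibbs, we resample the configuration in a single step on
an invariant random family of disjoint blocks. The resulting measure is
invariant by construction, and the chain rule for entropy bounds its pressure
from below. No topology on measures and no continuity of the Gibbs kernels are
needed, and the environment space no longer has to be standard Borel. The
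converse follows from a two-sided bound on cylinder probabilities in each fixed
environment.

\medskip
\renewcommand{\contentsname}{\vspace{-1.5em}}
{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A lattice system in thermal equilibrium is expected to make its pressure, that
is, its entropy minus its mean energy, as large as possible. This can be
required on two scales.
\begin{enumerate}[label={\rm (\roman*)}]
  \item Under a \emph{Gibbs measure}, no finite region can gain pressure while
    the configuration around it is held fixed.
  \item Under an \emph{equilibrium measure}, the pressure per site is the
    largest that any translation-invariant measure can achieve.
\end{enumerate}
Dobrushin~\cite{Dob68} and Lanford and Ruelle~\cite{LanRue69} showed that the
two requirements agree for invariant measures on $\ZZ^d$; see~\cite{Rue04} for
systems with hard constraints. Barbieri, G\'omez, Marcus and Taati~\cite{BGMT}
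extended this to any countable amenable group $\GG$, and let both the energy and
the set $X_\theta$ of allowed configurations depend on a random environment
$\theta\in\Theta$. The allowed pairs $(\theta,x)$ form a \emph{relative system}
$\Omega$. We give a new proof of their main result, in the following form. All
terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:main}
  Let $\Omega$ be a relative system over a countable amenable group $\GG$, with
  an arbitrary measurable space $\Theta$ of environments. Fix an invariant
  probability measure $\nu$ on $\Theta$ and an absolutely summable relative
  interaction $\Phi$, with energy observable $f_\Phi$.
  \begin{enumerate}[label={\rm (\alph*)},ref={(\alph*)}]
    \item \label{thm:D} \textup{(Relative Dobrushin theorem)}\\
      If $\Omega$ is D-mixing relative to $\nu$, then each invariant relative
      Gibbs measure for $\Phi$ with marginal $\nu$ is an equilibrium measure for
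      $f_\Phi$ relative to $\nu$.
    \item \label{thm:LR} \textup{(Relative Lanford--Ruelle theorem)}\\
      If $\Omega$ has the topological Markov property relative to $\nu$, then
      each equilibrium measure for $f_\Phi$ relative to $\nu$ is a relative
      Gibbs measure for $\Phi$.
  \end{enumerate}
\end{theorem}

\noindent
This is \cite[Thm.~1.2]{BGMT}, except that part~\ref{thm:LR} is stated there
only for standard Borel $\Theta$.

Part~\ref{thm:LR} is the harder one. The proof in~\cite{BGMT} starts from a
measure that is not Gibbs on some finite set $A$, and applies Gibbs kernels one
after another on the translates of $A$ along a Delone set. Each kernel acts on a
measure that its predecessors have altered, so the gain in pressure has to be
shown stable under such alterations. This takes a Feller property of the
kernels, a uniform martingale convergence theorem and six separate
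approximations. The outcome is not invariant, so its translates are averaged and
a cluster point is taken. This takes a topology on measures, whose compactness
comes from a relative Riesz theorem for standard Borel $\Theta$.

Two changes remove all of these steps. First, we draw every new pattern from the
Gibbs kernel of the \emph{original} configuration, independently. The entropy of
the new patterns is then known exactly and cancels against their energy, so only
the original measure appears in the estimate. Second, we place the patterns on
an \emph{invariant random} packing, so that the new measure is invariant from
the start. For part~\ref{thm:D}, we fix the environment and estimate cylinder
probabilities directly. This replaces the measurable family of spliced measures
used in~\cite{BGMT}.

Several of the ideas involved come from earlier work.
\begin{enumerate}[label=$\bullet$]
  \item The principle that local improvements at positive density give a global
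    one is found in F\"ollmer~\cite{Fol73} and in Burton and
    Steif~\cite{BurSte94}, and is also the basis of~\cite{BGMT}.
  \item The argument closest to ours is that of
    Meyerovitch~\cite[Thm.~3.1]{Mey13}, which follows~\cite{BurSte94} and
    resamples a periodic array of boxes in $\ZZ^d$ independently. It has no
    environment, and reaches potentials of infinite range by a separate step
    with tangent functionals. Barbieri and Meyerovitch~\cite{BarMey23} use
    similar convex analysis for sofic groups, again without environment.
  \item An auxiliary layer that keeps patterns from overlapping appears in
    \cite[Sec.~7]{BGMT}, where it serves to derive a corollary of
    part~\ref{thm:LR}, and a related device appears in~\cite{BarMey23}. Our
    packing is the lattice version of Mat\'ern's second hard-core
    process~\cite{Mat86}.
  \item Deducing the equilibrium property from two-sided bounds on cylinders is
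    classical; see Bowen~\cite[Chap.~1]{Bow75}.
\end{enumerate}
Our contribution is to combine these ideas into a direct proof of the general
theorem. We use no result of~\cite{BGMT}. The only outside facts needed are
basic properties of entropy and of conditional distributions, which we recall
below.

\section{Preliminaries}
\label{sec:prelim}

The definitions in this section are those of~\cite{BGMT}, in lighter notation.

\subsection{Setting}
\label{sec:setting}

Let $\Sigma$ be a finite alphabet and $\GG$ a countable amenable group. We write
$A\Subset\GG$ for a finite subset and $A^\cc$ for its complement. A
\emph{F\o{}lner sequence} consists of non-empty sets $F_n\Subset\GG$ with
$\abs{F_ng\triangle F_n}=o(\abs{F_n})$ for each $g\in\GG$. The group acts on
$\Sigma^\GG$ by $(gx)_k\isdef x_{g^{-1}k}$. The restriction of $x$ to $A$ is
denoted by $x_A$, and $u\lor v$ is the union of two patterns with disjoint
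supports.

Let $\GG$ act by measurable maps on a measurable space $\Theta$. A
\emph{relative system} is a set $\Omega\subseteq\Theta\times\Sigma^\GG$,
measurable for the product $\sigma$-algebra, whose fibers
$X_\theta\isdef\{x:(\theta,x)\in\Omega\}$ are non-empty and closed and satisfy
$X_{g\theta}=gX_\theta$. All measures are probability measures, and
\emph{invariant} means $\GG$-invariant. The \emph{marginal} of a measure $\mu$
on $\Omega$ is its projection to $\Theta$. Random objects are set in bold, and
$(\rth,\rx)$ always has law $\mu$.

Besides the chain rule and the fact that conditioning cannot increase entropy,
we use three textbook results, valid on any probability space.
\begin{enumerate}[label=$\bullet$]
  \item \emph{Gibbs' inequality.} For probability vectors $p,q$ on a finite set,
    $H(p)\leq-\sum_u p(u)\log q(u)$, with equality only if $p=q$.
  \item \emph{Convergence of conditional entropy.} If $\alpha$ is a finite
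    partition and the $\sigma$-algebras $\mathcal{F}_n$ increase to
    $\mathcal{F}$, then $H(\alpha\mid\mathcal{F}_n)\to H(\alpha\mid\mathcal{F})$
    \cite[Thm.~4.7]{Wal82}.
  \item \emph{Disintegration.} A random element of a compact metric space has a
    regular conditional distribution given a random element of an arbitrary
    measurable space \cite[Thms.~6.3 and~6.4]{Kal02}.
\end{enumerate}

\subsection{Interactions and pressure}

An \emph{absolutely summable relative interaction} $\Phi$ assigns to each
non-empty $C\Subset\GG$ a bounded measurable function $\Phi_C$ on $\Omega$ that
depends only on $(\theta,x_C)$, in such a way that
$\Phi_{gC}(g\theta,gx)=\Phi_C(\theta,x)$ and
$\norm{\Phi}\isdef\sum_{C\ni1_\GG}\norm{\Phi_C}<\infty$. Norms of functions are
uniform norms. For $A\subseteq B\Subset\GG$, put
\[
  E_A\isdef\sum_{C\subseteq A}\Phi_C,\qquad
  U_A\isdef\sum_{C\cap A\neq\varnothing}\Phi_C,\qquad
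  f_\Phi\isdef\sum_{C\ni1_\GG}\frac{\Phi_C}{\abs{C}},\qquad
  \tau(A,B)\isdef\sum_{\substack{C\cap A\neq\varnothing\\ C\not\subseteq B}}
    \norm{\Phi_C}.
\]
Thus $E_A$ is the energy inside $A$, while $U_A$ also counts the interaction of
$A$ with its complement. Being the tail of a convergent series, $\tau(A,B)$
tends to $0$ as $B$ increases to $\GG$. For each F\o{}lner sequence and each
invariant $\mu$, a routine count (see the Appendix) gives
\begin{equation}
\label{eq:boundary}
  \bigl|\mu(E_{F_n})-\abs{F_n}\,\mu(f_\Phi)\bigr|
  \;\leq\;\tau(F_n,F_n)\;=\;o(\abs{F_n}).
\end{equation}
The other customary choices of energy observable have the same integrals against
invariant measures, so nothing below depends on this choice.

The \emph{relative pressure} of a measure $\mu$ on a set $F\Subset\GG$ is
\[
  \Psi_\mu(F)\isdef H(\rx_F\mid\rth)-\mu(E_F).
\]
Adding one site to $F$ changes the entropy by at most $\log\abs{\Sigma}$ and the
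energy by at most $\norm{\Phi}$. Hence, with
$\kappa\isdef\log\abs{\Sigma}+\norm{\Phi}$,
\begin{equation}
\label{eq:lipschitz}
  \abs{\Psi_\mu(W)-\Psi_\mu(F)}\leq\kappa\,\abs{W\setminus F}
  \qquad\text{for $F\subseteq W\Subset\GG$.}
\end{equation}
For invariant $\mu$, the relative entropy per site is
$h_\mu(\Omega\mid\Theta)\isdef\lim_n H(\rx_{F_n}\mid\rth)/\abs{F_n}$. This limit
exists and is the same for all F\o{}lner sequences \cite[Sec.~4.7]{KerLi16}.
By~\eqref{eq:boundary}, the \emph{relative pressure per site} satisfies
\begin{equation}
\label{eq:psi}
  \psi(\mu)\isdef h_\mu(\Omega\mid\Theta)-\mu(f_\Phi)
  =\lim_{n\to\infty}\frac{\Psi_\mu(F_n)}{\abs{F_n}}.
\end{equation}

\subsection{Relative Gibbs measures and relative equilibrium measures}

An \emph{equilibrium measure for $f_\Phi$ relative to $\nu$} is a maximizer of
$\psi$ among the invariant measures on $\Omega$ with marginal $\nu$.

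For $(\theta,x)\in\Omega$ and $A\Subset\GG$, the \emph{Gibbs kernel} is the
probability vector on $\Sigma^A$ given by
\[
  \pi_A(u\mid\theta,x)\isdef
  \begin{cases}
    \ee^{-U_A(\theta,\,u\lor x_{A^\cc})}/Z_A(\theta,x)
      & \text{if $u\lor x_{A^\cc}\in X_\theta$,}\\
    0 & \text{otherwise,}
  \end{cases}
\]
where $Z_A$ normalizes. Both $\pi_A$ and $Z_A$ are measurable functions of
$(\theta,x_{A^\cc})$, and $\log Z_A$ is bounded. A measure $\mu$ on $\Omega$ is
\emph{relative Gibbs} for $\Phi$ if, for each non-empty $A\Subset\GG$,
\begin{equation}
\label{eq:DLR}
  \xPr(\rx_A=u\mid\rth,\rx_{A^\cc})=\pi_A(u\mid\rth,\rx)
  \qquad\text{almost surely, for all $u\in\Sigma^A$.}
\end{equation}
We shall detect this property through the bounded function
\begin{equation}
\label{eq:I}
  I_A(\theta,x)\isdef-\log\pi_A(x_A\mid\theta,x)
  =U_A(\theta,x)+\log Z_A(\theta,x).
\end{equation}

\begin{lemma}[Entropy test for the Gibbs property]
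\label{lem:test}
  If $\mu(I_A)\leq H(\rx_A\mid\rth,\rx_{A^\cc})$, then~\eqref{eq:DLR} holds
  for~$A$.
\end{lemma}
\begin{proof}
  Let $p(u)$ and $q(u)$ be the left and right sides of~\eqref{eq:DLR}.
  Conditioning on $(\rth,\rx_{A^\cc})$ gives
  \[
    \mu(I_A)-H(\rx_A\mid\rth,\rx_{A^\cc})
    =\xE\Bigl[-\sum_u p(u)\log q(u)-H(p)\Bigr].
  \]
  By Gibbs' inequality, the integrand is non-negative and vanishes only where
  $p=q$.
\end{proof}

\subsection{Types of constraints}

Let $X\subseteq\Sigma^\GG$ be closed and let $A\subseteq B\Subset\GG$.
\begin{enumerate}[label=$\bullet$]
  \item $B$ is a \emph{memory set} for $A$ in $X$ if $x_A\lor y_{A^\cc}\in X$
    for all $x,y\in X$ that agree on $B\setminus A$. Any larger finite set is
    then a memory set too.
  \item $B$ is a \emph{mixing set} for $A$ in $X$ if, for all $x,y\in X$, some
    element of $X$ agrees with $x$ on $A$ and with $y$ on $B^\cc$.
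\end{enumerate}
The system $\Omega$ has the \emph{topological Markov property relative to $\nu$}
if for each $A\Subset\GG$ there is a set $B$ that is a memory set for $A$ in
$X_\theta$ for $\nu$-almost every $\theta$. It is \emph{D-mixing relative to
$\nu$} if, along some F\o{}lner sequence, $F_n$ has a mixing set $F_n^\theta$ in
$X_\theta$ for $\nu$-almost every $\theta$, such that
$\abs{F_n^\theta\setminus F_n}$ is measurable in $\theta$ and
$\int\abs{F_n^\theta\setminus F_n}\,\dd\nu(\theta)=o(\abs{F_n})$.

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Relative Gibbs measures are relative equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:D}]
  Let $\mu$ and $\mu'$ be invariant measures with marginal $\nu$, with $\mu$
  relative Gibbs. Let $\mu_\theta$ and $\mu'_\theta$ be the corresponding
  conditional distributions of the configuration given the environment, and
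  write $[w]$ for the cylinder of a pattern $w$. For $\nu$-almost every
  $\theta$, both $\mu_\theta$ and $\mu'_\theta$ are carried by $X_\theta$, and
  \eqref{eq:DLR} gives the countably many identities
  \begin{equation}
  \label{eq:fiber}
    \mu_\theta[w]=\int\pi_M(w\mid\theta,x)\,\dd\mu_\theta(x)
    \qquad(M\Subset\GG,\ w\in\Sigma^M).
  \end{equation}
  Fix such a $\theta$, a set $F\Subset\GG$, and a mixing set $M$ for $F$ in
  $X_\theta$. Put $k\isdef\abs{M\setminus F}$. Then
  \[
    \norm{U_M-E_F}\leq r\isdef k\norm{\Phi}+\tau(F,F).
  \]

  Let $L\isdef\{x_F:x\in X_\theta\}$. Given $u\in L$ and $x\in X_\theta$,
  consider the patterns $w\in\Sigma^M$ with $w_F=u$ and
  $w\lor x_{M^\cc}\in X_\theta$. There are at most $\abs{\Sigma}^k$ of them, and
  at least one because $M$ is a mixing set. For each of them,
  $\pi_M(w\mid\theta,x)$ is within a factor $\ee^{r}$ of
  $\ee^{-E_F(\theta,u)}/Z_M(\theta,x)$. Summing~\eqref{eq:fiber} over the
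  extensions $w$ of $u$, we obtain
  \[
    c\,\ee^{-r}\;\leq\;\mu_\theta[u]\,\ee^{E_F(\theta,u)}
    \;\leq\;c\,\abs{\Sigma}^k\ee^{r},
  \]
  where $c\isdef\int Z_M(\theta,x)^{-1}\dd\mu_\theta(x)>0$ does not depend on
  $u$. So the function $J(u)\isdef-\log\mu_\theta[u]-E_F(\theta,u)$ is finite on
  $L$, and any two of its values differ by at most
  $k\log\abs{\Sigma}+2r\leq2\kappa k+2\tau(F,F)$. Using Gibbs' inequality first
  and this bound second,
  \begin{align*}
    H_{\mu'_\theta}(x_F)-\mu'_\theta(E_F)
    \leq\sum_{u\in L}\mu'_\theta[u]J(u)
    &\leq\sum_{u\in L}\mu_\theta[u]J(u)+2\kappa k+2\tau(F,F)\\
    &=H_{\mu_\theta}(x_F)-\mu_\theta(E_F)+2\kappa k+2\tau(F,F).
  \end{align*}

  Now take $F=F_n$ and $M=F_n^\theta$ from the D-mixing condition. The first and
  last expressions involve $M$ only through $k$, so they are measurable in
  $\theta$. Integrating them against $\nu$ gives
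  \[
    \Psi_{\mu'}(F_n)\leq\Psi_\mu(F_n)
      +2\kappa\int\abs{F_n^\theta\setminus F_n}\,\dd\nu(\theta)+2\tau(F_n,F_n).
  \]
  The last two terms are $o(\abs{F_n})$, so $\psi(\mu')\leq\psi(\mu)$
  by~\eqref{eq:psi}.
\end{proof}

\subsection{Relative equilibrium measures are relative Gibbs}

Fix an invariant measure $\mu$ with marginal $\nu$, a non-empty set
$A\Subset\GG$, and a set $B$ that is a memory set for $A$ in $X_\theta$ for
$\nu$-almost every $\theta$. We show that resampling well-separated translates
of $A$ changes the pressure by at least
\begin{equation}
\label{eq:gamma}
  \gamma\isdef\mu(I_A)-H(\rx_A\mid\rth,\rx_{B\setminus A})-4\tau(A,B)
\end{equation}
per translate. For an equilibrium measure this will force $\gamma\leq0$, which
becomes the hypothesis of Lemma~\ref{lem:test} as $B$ grows.

Conditionally on $(\rth,\rx)$, draw independent patterns $\rw^g\in\Sigma^{gA}$,
one for each $g\in\GG$, with laws $\pi_{gA}(\,\cdot\mid\rth,\rx)$. Call
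$S\subseteq\GG$ a \emph{packing} if the blocks $gB$ with $g\in S$ are pairwise
disjoint. For a packing $S$, let $\rx^S$ be the configuration that equals
$\rw^g$ on $gA$ for each $g\in S$ and equals $\rx$ elsewhere. Let $\mu^S$ be the
law of $(\rth,\rx^S)$, and abbreviate $\rx^{\{g\}}$ to $\rx^g$.

\begin{lemma}[Simultaneous resampling]
\label{lem:resampling}\leavevmode
  \begin{enumerate}[label={\rm (\roman*)},ref={(\roman*)}]
    \item \label{it:allowed} Almost surely, $\rx^S\in X_{\rth}$ for all packings
      $S$.
    \item \label{it:gain} If $S$ is a finite packing and
      $SB\subseteq W\Subset\GG$, then
      $\Psi_{\mu^S}(W)\geq\Psi_\mu(W)+\gamma\abs{S}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \ref{it:allowed} Almost surely, for every $g$, we have $\rx^g\in X_{\rth}$ and
  (since $\nu$ is invariant) $gB$ is a memory set for $gA$ in $X_{\rth}$.
  Suppose that $\rx^S\in X_{\rth}$ and that $S\cup\{g\}$ is a packing with
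  $g\notin S$. Both $\rx^g$ and $\rx^S$ agree with $\rx$ on $g(B\setminus A)$, so
  $\rx^{S\cup\{g\}}\in X_{\rth}$. Induction settles finite packings, and
  infinite ones follow because $X_{\rth}$ is closed.

  \ref{it:gain} The configurations $\rx^S$ and $\rx$ agree on
  $R\isdef W\setminus SA$, and $R$ contains $g(B\setminus A)$ for each $g\in S$.
  We apply the chain rule, revealing $R$ first. For the original configuration,
  we condition each pattern $\rx_{gA}$ on less than $(\rth,\rx_R)$ and use
  invariance:
  \begin{equation}
  \label{eq:old}
    H(\rx_W\mid\rth)\leq H(\rx_R\mid\rth)
      +\abs{S}\,H(\rx_A\mid\rth,\rx_{B\setminus A}).
  \end{equation}
  For the new configuration, we condition on more, namely on $(\rth,\rx)$, given
  which the $\rw^g$ are independent:
  \begin{equation}
  \label{eq:new}
    H(\rx^S_W\mid\rth)\geq H(\rx_R\mid\rth)+\sum_{g\in S}H(\rw^g\mid\rth,\rx).
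  \end{equation}

  To compare energies, write $\tau\isdef\tau(A,B)$, and let $V_g$ be the sum of
  $\Phi_C$ over the sets $C\subseteq gB$ that meet $gA$. Then
  \[
    \norm{U_{gA}-V_g}\leq\tau
    \qquad\text{and}\qquad
    \Bigl\lVert E_W-E_R-\sum_{g\in S}V_g\Bigr\rVert\leq\abs{S}\,\tau.
  \]
  The second bound holds because no $C$ occurs in two of the sums $V_g$, and
  every remaining term of $E_W-E_R$ meets some $gA$ without lying in $gB$. Since
  $E_R(\rth,\rx^S)=E_R(\rth,\rx)$ and $V_g(\rth,\rx^S)=V_g(\rth,\rx^g)$, it
  follows that
  \[
    E_W(\rth,\rx^S)-E_W(\rth,\rx)
    \leq\sum_{g\in S}\bigl[U_{gA}(\rth,\rx^g)-U_{gA}(\rth,\rx)+4\tau\bigr].
  \]
  By~\eqref{eq:I} we may replace $U_{gA}$ with $I_{gA}$ here, because $Z_{gA}$
  takes the same value at $\rx^g$ and at $\rx$. Moreover,
  $I_{gA}(\rth,\rx^g)=-\log\pi_{gA}(\rw^g\mid\rth,\rx)$, whose expectation is
  exactly $H(\rw^g\mid\rth,\rx)$, and $\mu(I_{gA})=\mu(I_A)$. Therefore
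  \begin{equation}
  \label{eq:energy}
    \mu^S(E_W)-\mu(E_W)
    \leq\sum_{g\in S}H(\rw^g\mid\rth,\rx)-\abs{S}\bigl(\mu(I_A)-4\tau\bigr).
  \end{equation}
  Subtract \eqref{eq:old} and~\eqref{eq:energy} from~\eqref{eq:new}. The
  entropies of $\rx_R$ and of the $\rw^g$ cancel, and the claim remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:LR}]
  Let $(\rt_g)_{g\in\GG}$ be independent uniform variables in $[0,1]$,
  independent also of $\rth$, $\rx$ and the $\rw^g$. Set
  \[
    \rD\isdef\bigl\{g\in\GG:\ \rt_g>\rt_h
      \text{ for all }h\in gBB^{-1}\setminus\{g\}\bigr\}.
  \]
  If $gB$ meets $hB$ with $g\neq h$, then $h\in gBB^{-1}$ and $g\in hBB^{-1}$,
  so $g$ and $h$ cannot both be in $\rD$. Thus $\rD$ is a packing. By symmetry,
  it contains any given $g$ with probability $\rho\isdef1/\abs{BB^{-1}}$.

  Let $\mu'$ be the law of $(\rth,\rx^{\rD})$. It has marginal $\nu$, and it is
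  carried by $\Omega$ by Lemma~\ref{lem:resampling}\ref{it:allowed}. It is
  invariant, because $\mu$ is invariant and the rules that produce the $\rw^g$,
  $\rD$ and $\rx^{\rD}$ commute with translations.

  Given $F\Subset\GG$, put $\rT\isdef\rD\cap FA^{-1}$ and $W\isdef FA^{-1}B$.
  Then $\rx^{\rD}$ agrees with $\rx^{\rT}$ on $F$, and $W$ contains both $F$ and
  $\rT B$. The packing $\rT$ takes finitely many values and is independent of
  $(\rth,\rx,(\rw^g)_g)$. Conditioning on it can only lower the entropy, so
  \[
    \Psi_{\mu'}(F)\;\geq\;\sum_S\xPr(\rT=S)\,\Psi_{\mu^S}(F)
    \;\geq\;\Psi_\mu(F)+\gamma\rho\,\abs{FA^{-1}}-2\kappa\,\abs{W\setminus F}.
  \]
  The second inequality uses Lemma~\ref{lem:resampling}\ref{it:gain}, the
  bound~\eqref{eq:lipschitz} for $\mu^S$ and for $\mu$, and
  $\xE\abs{\rT}=\rho\,\abs{FA^{-1}}$. Along a F\o{}lner sequence,
  $\abs{FA^{-1}}/\abs{F}\to1$ and $\abs{W\setminus F}/\abs{F}\to0$. Hence
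  \begin{equation}
  \label{eq:gain}
    \psi(\mu')\geq\psi(\mu)+\gamma\rho.
  \end{equation}

  Suppose now that $\mu$ is an equilibrium measure relative to $\nu$.
  Then~\eqref{eq:gain} gives $\gamma\leq0$, that is,
  \[
    \mu(I_A)\leq H(\rx_A\mid\rth,\rx_{B\setminus A})+4\tau(A,B).
  \]
  By the topological Markov property, this applies to all sufficiently large
  $B\Subset\GG$. Letting $B$ increase to $\GG$ along a sequence, we get
  $\mu(I_A)\leq H(\rx_A\mid\rth,\rx_{A^\cc})$, and Lemma~\ref{lem:test}
  yields~\eqref{eq:DLR}. As $A$ was arbitrary, $\mu$ is relative Gibbs.
\end{proof}

\begin{remark}[A quantitative form]
  Inequality~\eqref{eq:gain} was proved for every invariant measure $\mu$ with
  marginal $\nu$. So if $\psi(\mu)$ is within $\varepsilon$ of its supremum over
  such measures, then
  \[
    0\leq\mu(I_A)-H(\rx_A\mid\rth,\rx_{A^\cc})
    \leq\varepsilon\,\abs{BB^{-1}}+4\tau(A,B)
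      +H(\rx_A\mid\rth,\rx_{B\setminus A})-H(\rx_A\mid\rth,\rx_{A^\cc}).
  \]
  The middle expression is the mean Kullback--Leibler divergence between the two
  sides of~\eqref{eq:DLR}.\hfill$\Diamond$
\end{remark}

\appendix

\section{Appendix}

\subsection{Verification of (\ref{eq:boundary})}

For $F\Subset\GG$, the translation symmetry of $\Phi$ gives
\[
  \sum_{g\in F}f_\Phi(g^{-1}\theta,g^{-1}x)
  =\sum_{C}\frac{\abs{C\cap F}}{\abs{C}}\,\Phi_C(\theta,x).
\]
The right side differs from $E_F(\theta,x)$ by at most $\tau(F,F)$. Integrating
against an invariant measure proves the inequality in~\eqref{eq:boundary}. Next,
\[
  \frac{\tau(F_n,F_n)}{\abs{F_n}}
  \leq\sum_{C\ni1_\GG}\norm{\Phi_C}\,
    \frac{\abs{\{g\in F_n:gC\not\subseteq F_n\}}}{\abs{F_n}}.
\]
Each fraction on the right is at most $1$. It is also at most
$\sum_{h\in C}\abs{F_nh\setminus F_n}/\abs{F_n}$, which tends to $0$. Since
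$\norm{\Phi}<\infty$, the sum tends to $0$ by dominated convergence.\qed

\end{document}
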